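\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fak}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{stw}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{konw}[thm]{Convention}

\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\TB}{\textnormal{TB}}
\newcommand{\UTB}{\textnormal{UTB}}
\newcommand{\ZFC}{\textnormal{ZFC}}
\newcommand{\LPA}{\mathcal{L}_{\PA}}
\newcommand{\At}{\textnormal{At}}
\newcommand{\Step}{\textnormal{Step}}
\newcommand{\cPA}{\mathfrak{PA}}
\newcommand{\cTB}{\mathfrak{TB}}
\newcommand{\cRS}{\mathfrak{RS}}
\newcommand{\cUTB}{\mathfrak{UTB}}
\newcommand{\cCT}{\mathfrak{CT}^-}
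\newcommand{\cTh}{\mathfrak{Th}}
\newcommand{\A}{\mathcal{A}}

\title{Models of fragments of compositional truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak theories of truth can be compared by asking which models of $\PA$ expand to them. We determine the complexity of this comparison. Let $\CT^-[F]$ be $\PA$ with Tarski's compositional clauses for a primitive recursive set $F$ of arithmetical formulae. We show that every recursively enumerable theory which is model-theoretically no stronger than $\CT^-$ has the same expandable models as some $\CT^-[F]$. Our main result is that for every $\Pi_2$ sentence $\pi$ of set theory there is an $F$ such that all models of $\PA$ expand to $\CT^-[F]$ if and only if $\pi$ holds. Thus model-theoretic conservativity, already for subtheories of $\CT^-$, is exactly as hard as validity in full second-order logic. For one $F$ it is equivalent to the Continuum Hypothesis. We also characterise the classes of cardinals in which conservativity can fail, and show that failure always reflects to elementary submodels of bounded size if and only if there is a supercompact cardinal.
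\end{abstract}

\section{Introduction}

A theory of truth adds to Peano Arithmetic ($\PA$) a predicate $T$, with axioms saying that $T$ behaves like the set of true sentences. Such a theory is \emph{weak} if it proves no new arithmetical sentences. It is \emph{model-theoretically conservative} if every model of $\PA$ can be expanded to a model of it. The second condition is the more demanding one. It has been debated as a precise form of the deflationist thesis that truth places no constraints on the world; see \cite{Str,FH,Cie}.

Łełyk and Wcisło \cite{LW} turned this condition into a measure of strength. Write $\cTh$ for the class of models of $\PA$ which expand to a theory $Th$, and count a theory as stronger when its class is smaller. They proved that
\begin{equation}\label{chain}\tag{$\ast$}
\cPA\supsetneq\cTB\supsetneq\cRS\supsetneq\cUTB\supseteq\cCT .
\end{equation}
Here $\TB$ and $\UTB$ are disquotational theories with full induction, $\CT^-$ consists of Tarski's compositional clauses with no induction for $T$, and $\cRS$ contains the recursively saturated models and the standard one. So $\CT^-$, which is weak by \cite{KKL}, is far from being model-theoretically conservative. On the other hand, the positive versions of the compositional clauses can be satisfied in every model \cite{Can,LWpos}. Two general questions remain. Which parts of Tarski's definition can be imposed on every model of $\PA$? And what does the ordering look like beyond the few theories that have been placed in it?

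We study the theories $\CT^-[F]$ obtained by restricting Tarski's clauses to a \emph{fragment}, that is, a primitive recursive set $F$ of arithmetical formulae closed under subformulae and substitution of closed terms. They are typed, weak, true under the intended interpretation, and finitely axiomatised over $\PA$. Our results are as follows.

\begin{enumerate}
\item The classes $\cCT[F]$ are exactly the classes $\cTh\supseteq\cCT$ with $Th$ recursively enumerable (Theorem \ref{universal}). Every term of \eqref{chain} is therefore the class of a fragment.
\item \emph{For every $\Pi_2$ sentence $\pi$ of set theory there is a fragment $F$ such that, provably in $\ZFC$, the theory $\CT^-[F]$ is model-theoretically conservative if and only if $\pi$ holds} (Theorem \ref{main}). This is our main result. Among the possible $\pi$ are the Continuum Hypothesis, its negation, Suslin's Hypothesis, $V=L$, and the nonexistence of measurable cardinals.
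\item The classes of cardinals in which a fragment can fail to be conservative are exactly the infinite spectra of $\Pi^1_1$ sentences. Consequence between $\Pi^1_1$ sentences embeds in the ordering of fragments (Theorem \ref{spectra}).
\item A downward L\"owenheim--Skolem theorem holds for non-expandability if and only if there is a supercompact cardinal (Theorem \ref{super}).
\end{enumerate}

\subsection{Comments on the main result}

Whether a theory is weak is an arithmetical question. By the main result, whether it is model-theoretically conservative is a question of the same difficulty as second-order validity. No criterion expressible in $n$-th order arithmetic, for any $n$, can answer it, and $\ZFC$ cannot settle all its instances. The same happens inside each of the three strict inclusions in \eqref{chain}, and among weak extensions of $\CT^-$. A deflationist who adopts the model-theoretic standard must accept that the admissibility of some of Tarski's own clauses depends on the size of the continuum. Our fragments are built for the purpose, and we do not propose them as natural theories. They locate the limits of the standard itself.

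For countable models the subject rests on the theorems of Kotlarski, Krajewski and Lachlan \cite{KKL} and of Lachlan \cite{Lac}: a countable nonstandard model expands to $\CT^-$ exactly when it is recursively saturated. Set theory entered through the rather classless models of Kaufmann \cite{Kau} and Schmerl \cite{Sch}, which carry no compositional truth predicate by a theorem of Smith \cite{Smi89}. We know of no earlier truth theory whose model-theoretic conservativity was shown to be independent of $\ZFC$, and of no earlier determination of the complexity of this property.

Several ingredients are borrowed. Satisfaction classes for sets of formulae closed under subformulae are used in \cite{EV}. Nonstandard iteration of a fixed formula goes back to \cite{Lac,Smi89} and is studied in \cite{KW,AL}. That $\Sigma^1_1$ validity over arbitrary structures is as hard as second-order validity is classical \cite{Hin,Vaa}. The obstacle in our setting is that a model of $\PA$ does not come with an arbitrary relation to test, or even with its standard cut. We recover the standard cut from the main theorem of \cite{LW}. We then obtain arbitrary relations in two ways: from saturation, and from a variant of Gaifman's definable types \cite{Gai}. Nothing below depends on whether the last inclusion in \eqref{chain} is strict.

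\subsection{Structure of the paper}

Section \ref{notation} fixes notation and lists the results we quote. Section \ref{easy} shows how a $\Sigma^1_1$ sentence can refer to the standard cut. In Section \ref{fragments} we convert arbitrary theories into fragments. Section \ref{sectmain} contains the main result and its refinements.

\section{Notation and definitions}\label{notation}

\begin{konw}
\begin{enumerate}
\item Our metatheory is $\ZFC$. The letters $K,M,N$ denote models of $\PA$, with standard part $\omega$. A \df{cut} is a nonempty initial segment closed under successor. It need not be proper.
\item Formulae are built with $\neg,\wedge,\vee,\exists,\forall$ and are identified with their codes. \df{Depth} counts nested connectives and quantifiers, so every atomic formula has depth $0$. The letters $t,t'$ range over closed terms in the sense of the model. We write $t^\circ$ for the value of $t$ and $\num{x}$ for the numeral of $x$.
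\item $\langle x,y\rangle$ is Cantor's pairing function, $\langle x_1,\dots,x_n\rangle=\langle x_1,\langle x_2,\dots,x_n\rangle\rangle$, and $\ell(\langle x,y\rangle)=x$. The expressions $x\in s$ and $(s)_n$ refer to the usual coding of sets and sequences.
\item A \df{theory} is a recursively enumerable extension of $\PA$ in a language which adds finitely many relation symbols to $\LPA$.
\item A $\Sigma^1_1$ sentence has the form $\exists\bar P\,\sigma$ with $\sigma$ first order, and a $\Pi^1_1$ sentence has the form $\forall\bar P\,\sigma$. By choice, $\forall x\exists\bar P\,\sigma$ is equivalent to a $\Sigma^1_1$ sentence. The $\Pi^1_1$ sentences denoted by $\Phi,\Psi$ are in a finite relational signature $R_1,\dots,R_m$.
\end{enumerate}
\end{konw}

\begin{defin}
\df{Tarski's clause} for a sentence is whichever of the following matches its form:
\begin{gather*}
T R(\bar t)\leftrightarrow R(\bar t^\circ)\quad\text{for atomic $R$},\qquad T\neg\phi\leftrightarrow\neg T\phi,\\
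T(\phi\wedge\psi)\leftrightarrow (T\phi\wedge T\psi),\qquad T(\phi\vee\psi)\leftrightarrow (T\phi\vee T\psi),\\
T\exists x\phi\leftrightarrow\exists t\,T\phi(t),\qquad T\forall x\phi\leftrightarrow\forall t\,T\phi(t).
\end{gather*}
$\CT^-$ is $\PA$ with the axiom that Tarski's clause holds for every arithmetical sentence. It says nothing about $T$ on other numbers. $\CT$ adds induction for the whole language. $\TB$ and $\UTB$ consist of $\PA$, induction for the whole language, and respectively the schemes $T\phi\leftrightarrow\phi$ and $\forall\bar t\,(T\phi(\bar t)\leftrightarrow\phi(\bar t^\circ))$ for arithmetical $\phi$.
\end{defin}

\begin{defin}
A \df{fragment} is a primitive recursive set $F$ of arithmetical formulae, given by its definition, which is provably in $\PA$ closed under subformulae and under substitution of closed terms for free variables. $\CT^-[F]$ is $\PA$ with the axiom that Tarski's clause holds for every sentence in $F$. Its class is denoted by $\cCT[F]$.
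\end{defin}

\begin{defin}\label{subst}
Reserve a variable $v$. Let $\psi$ be a formula of $\LPA\cup\{P,Q\}$ in which $v$ does not occur, and let $\gamma,\delta$ be arithmetical formulae with no free variable other than $v$. Then $\psi[\gamma,\delta]$ results from $\psi$ by replacing every $P(r)$ by $\exists v\,(v=r\wedge\gamma)$ and every $Q(r)$ by $\exists v\,(v=r\wedge\delta)$. If $Q$ is absent, we write $\psi[\gamma]$. For $T\subseteq M$ put
\[
\|\gamma\|_T=\{t^\circ : \gamma(t)\in T\}.
\]
\end{defin}

This form of substitution needs no renaming of variables. It also spares us the assumption that $T$ treats terms of equal value alike.

\begin{defin}
A \df{truth pair} for $M$ is a pair $(J,S)$, where $J$ is a cut and $S$ is a set of sentences of depth in $J$ which satisfies Tarski's clause for every sentence of depth in $J$. By recursion on depth, there is exactly one truth pair $(\omega,S_M)$. We put $M^+=(M,\omega,S_M)$.
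\end{defin}

A subset of a model is \df{piecewise coded} if each of its bounded initial segments is coded. Inductive sets are piecewise coded. A model, possibly with extra predicates, is \df{rather classless} if all its piecewise coded sets are definable with parameters. We use \eqref{chain} and the following known results.

\begin{fak}[see {\cite[Section 3]{LW}}]\label{basic}
\begin{enumerate}
\item A nonstandard $M$ is in $\cTB$ if and only if its complete theory is coded in $M$. This fails for nonstandard prime models, and hence for their elementary end extensions.
\item Every model has a proper conservative elementary end extension. No such extension is recursively saturated.
\item No rather classless model of $\PA$ is in $\cUTB$.
\end{enumerate}
\end{fak}

\begin{fak}[Schmerl]\label{schmerl}
\begin{enumerate}
\item For every cardinal $\kappa$, every model of $\PA$ has a $\kappa$-saturated, rather classless elementary extension \cite{Sch}.
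\item Every model of $\PA$ with finitely many extra predicates and full induction has a rather classless elementary end extension \cite[Section 2.2]{KS}.
\end{enumerate}
\end{fak}

\begin{fak}[Kleene; Craig and Vaught \cite{CV}]\label{cv}
From a recursively enumerable set of sentences in a finite language one can compute a $\Sigma^1_1$ sentence with the same infinite models.
\end{fak}

So the classes $\cTh$ are exactly the classes of models of $\PA$ defined by $\Sigma^1_1$ sentences. In particular they are closed under finite unions and intersections. By pairing, one unary second-order variable is enough.

\begin{fak}[see \cite{Hin,Vaa}]\label{levy}
From a $\Pi_2$ sentence $\pi$ of set theory one can compute a $\Pi^1_1$ sentence $\Phi$ with no finite models such that $\ZFC$ proves: $\Phi$ has a model if and only if $\pi$ is false. The validity of a second-order sentence is, uniformly, a $\Pi_2$ statement.
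\end{fak}

One may let $\Phi$ say that the structure satisfies $\neg\pi$ and is isomorphic to $(V_\alpha,\in)$ for some $\alpha=\beth_\alpha$.

\begin{fak}[Magidor \cite{Mag}]\label{magidor}
Suppose that every structure of finite relational signature which satisfies a $\Pi^1_1$ sentence has a substructure of cardinality less than $\kappa$ satisfying that sentence. Then there is a supercompact cardinal $\le\kappa$.
\end{fak}

\section{Easy or classical results}\label{easy}

\begin{lem}\label{unfold}
Let $\psi$ be standard, and let $\gamma,\delta$ be formulae of $M$ as in Definition \ref{subst}. Unfold a sentence $\psi[\gamma,\delta](\bar t)$ by repeatedly passing to closed instances of immediate subformulae, stopping at the instances of the inserted copies of $\gamma$ and $\delta$. Suppose that $T\subseteq M$ satisfies Tarski's clause for every sentence so reached, except possibly for those instances. Then
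\[
\psi[\gamma,\delta](\bar t)\in T\iff (M,\|\gamma\|_T,\|\delta\|_T)\models\psi(\bar t^\circ).
\]
\end{lem}

\begin{proof}
Use external induction on $\psi$. For a closed term $t$, the sentence $\exists v\,(v=t\wedge\gamma)$ is in $T$ if and only if $\gamma(t')\in T$ for some $t'$ with the same value as $t$. This says that $t^\circ\in\|\gamma\|_T$. The quantifier steps hold because every element is the value of a closed term.
\end{proof}

The next proposition is the main theorem of \cite{LW}, in the partial form noted at the end of that paper. We include the short argument of \cite{KW}, since the partial form is the one we need.

\begin{stw}\label{partial}
If $M$ has a truth pair $(J,S)$ with $J\neq\omega$, then $M\in\cUTB$.
\end{stw}

\begin{proof}
Let $(\alpha_i)$ enumerate the axioms of $\UTB$, written with $P$ for the truth predicate and without the variable $v$. Let $\beta_i(v)$ be a partial truth definition which, provably in $\PA$, defines a set satisfying $\alpha_0,\dots,\alpha_i$. We take both sequences to be primitive recursive, so that they make sense for all indices in $M$. Given $c\in M$, define $\delta_0=(v=v)$ and $\delta_{d+1}=B_{d,0}$, where $B_{d,c}=(v=v)$ and
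\[
B_{d,i}=\bigl(\neg\alpha_i[\delta_d]\wedge\beta_i\bigr)\vee\bigl(\alpha_i[\delta_d]\wedge B_{d,i+1}\bigr)\qquad(i<c).
\]
The maximal depth of $\delta_0,\dots,\delta_c$ is standard when $c$ is. By overspill we can fix a nonstandard $c$ for which this depth is in $J$.

Suppose that no $\|\delta_d\|_S$ with $d\le c$ satisfies $\UTB$. Let $i(d)\in\omega$ be the index of the first axiom which it violates. Let $d<c$, and apply Lemma \ref{unfold} to $\alpha_0,\dots,\alpha_{i(d)}$. It shows that $\|\delta_{d+1}\|_S$ is the set defined by $\beta_{i(d)}$. Hence $i(d+1)>i(d)$. Then $i(c)>i(c-1)>\dots$ is an infinite descending sequence in $\omega$, which is impossible.
\end{proof}

For a $\Sigma^1_1$ sentence $\Theta$ of the language $\LPA\cup\{J,S\}$, let $\Theta^-$ be the $\Sigma^1_1$ sentence of $\LPA$ which says that $\Theta$ holds for some truth pair $(J,S)$.

\begin{cor}\label{omega}
If $M^+\models\Theta$, then $M\models\Theta^-$. If $M\notin\cUTB$, then the converse holds as well.
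\end{cor}

\begin{proof}
The pair $(\omega,S_M)$ is always a truth pair. If $M\notin\cUTB$, it is the only one.
\end{proof}

Recursive saturation is known to be a $\Sigma^1_1$ property; see \cite{Smi87}, and compare \cite{LWuni}.

\begin{lem}\label{rs}
$\cRS$ is the class of a theory.
\end{lem}

\begin{proof}
Let $p_{e,i}(x,y)$ be a recursive double sequence of formulae such that every recursive set of formulae in $x,y$ is, apart from trivial formulae, the range of a row. Add a symbol for the graph of a binary function $f$, with the axioms
\[
\forall y\,\Bigl(\exists x\bigwedge_{i\le n}p_{e,i}(x,y)\rightarrow\bigwedge_{i\le n}p_{e,i}(f(\num e,y),y)\Bigr)\qquad(e,n\in\omega).
\]
The models which expand to this theory are the recursively saturated ones. Taking the union with $\cCT$ adds only the standard model.
\end{proof}

\section{The strength of fragments}\label{fragments}

\begin{thm}\label{universal}
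From a theory $Th$ one can compute a fragment $F$ such that
\[
\cCT[F]=\cTh\cup\cCT.
\]
Consequently, the classes of fragments are exactly the classes $\cTh\supseteq\cCT$.
\end{thm}

The idea is to run Tarski's recursion inside a family of formulae, with one change: a set which witnesses $Th$ is copied instead of being processed. Nonstandard members of the family have no well-founded history, so such a witness may be assigned to all of them at once.

Put $a*b=\langle a,b\rangle+1$. Every nonzero number is $a*b$ for a unique pair $a,b$, and $a,b<a*b$. Let $\At(w)$ be an arithmetical formula defining the set of true atomic sentences. A \df{template} is a standard formula $\theta(w,u)$ of $\LPA\cup\{P,Q\}$ whose free variables are exactly $w$ and $u$. We assume that $v$ does not occur in $\theta$ or in $\At$, and that $w,u$ are never bound in them.

A \df{$\theta$-hierarchy} on $M$ is a family $(X_d)_{d\in M}$ of subsets of $M$, not necessarily definable, such that $X_0$ is the set defined by $\At$ and
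\[
X_{a*b}=\{x\in M:(M,X_a,X_b)\models\theta(x,a*b)\}.
\]

\begin{lem}\label{hierarchy}
From a template $\theta$ one can compute a fragment $F$ such that $M\in\cCT[F]$ if and only if there is a $\theta$-hierarchy on $M$.
\end{lem}

\begin{proof}
Define formulae with the single free variable $v$ by
\begin{align*}
\gamma_0&=\exists w\,\bigl(w=v\wedge\At(w)\bigr),\\
\gamma_{a*b}&=\exists w\,\bigl(w=v\wedge\theta[\gamma_a,\gamma_b](w,\num{a*b})\bigr).
\end{align*}
Let $F$ consist of the subformulae of the $\gamma_d$ and of all results of substituting closed terms for some of their free variables. The closure conditions are clear. Suppose that $\chi\in F$ comes from the outermost layer of $\gamma_{a*b}$. Then either the numeral of $a*b$ occurs in $\chi$, or each of $a,b$ occurs in $\chi$ as a numeral or can be replaced by $0$. So the search for an index witnessing $\chi\in F$ is bounded, and $F$ is primitive recursive.

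Call the sentences $\gamma_d(t)$ \emph{principal}. They are exactly the sentences in $F$ which begin with $\exists w$, and each determines its $d$ and $t$. Suppose that $T$ satisfies Tarski's clause for all non-principal sentences in $F$. By Lemma \ref{unfold}, the right-hand side of Tarski's clause for $\gamma_{a*b}(t)$ is then equivalent to
\begin{equation}\label{rhs}
(M,\|\gamma_a\|_T,\|\gamma_b\|_T)\models\theta(t^\circ,a*b).
\end{equation}
Likewise, the right-hand side of the clause for $\gamma_0(t)$ is equivalent to $\At(t^\circ)$.

If $(M,T)\models\CT^-[F]$, it follows that the sets $\|\gamma_d\|_T$ form a $\theta$-hierarchy.

Conversely, let $(X_d)$ be a $\theta$-hierarchy. Put $\gamma_d(t)$ into $T$ if and only if $t^\circ\in X_d$. There is a standard $k$ with the following property: on every branch of the syntax tree of a formula in $F$, one meets within $k$ steps an atomic formula or a formula beginning with $\exists w$. So we can define $T$ on the non-principal sentences of $F$ by Tarski's clauses, using external recursion on the largest number of steps needed. Now $\|\gamma_d\|_T=X_d$ for all $d$. By \eqref{rhs} and the definition of a hierarchy, the clauses hold for principal sentences too.
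\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
By Fact \ref{cv}, there is a sentence $\sigma(P)$ such that $M\in\cTh$ if and only if $(M,Y)\models\sigma$ for some $Y\subseteq M$. Fix a standard number $o$ which is not a sentence. Replace each $P(r)$ in $\sigma$ by $P(r+o+1)$, and add the conjunct $P(o)$. After this change, no set of sentences satisfies $\sigma$.

Define the \emph{shape} of a formula as follows. Atomic formulae have shape $0$. If $\phi,\psi$ have shapes $a,b$, then $\phi\wedge\psi$ and $\phi\vee\psi$ have shape $a*b$, while $\neg\phi$, $\exists x\phi$ and $\forall x\phi$ have shape $a*a$. Substitution of terms preserves shape. Let $\Step(P,Q,u)$ be the set of non-atomic sentences of shape $u$ for which the right-hand side of Tarski's clause holds, when $T$ is read as $P$ for the first or only immediate subformula and as $Q$ for the second. Let $\theta(w,u)$ be a template saying that $w$ belongs to
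\[
\begin{cases}
P&\text{if }\sigma(P),\\
Q&\text{if }\neg\sigma(P)\wedge\sigma(Q),\\
\Step(P,Q,u)&\text{otherwise.}
\end{cases}
\]
By Lemma \ref{hierarchy}, it is enough to show that $M$ has a $\theta$-hierarchy if and only if $M\in\cTh\cup\cCT$.

If $(M,T)\models\CT^-$, let $X_d$ be the set of sentences of shape $d$ in $T$. None of these sets satisfies $\sigma$, so they form a $\theta$-hierarchy.

Suppose that $(M,Y)\models\sigma$. For standard $d$, define $X_d$ by recursion, using $\At$ and $\Step$. These are sets of sentences, so they do not satisfy $\sigma$. For nonstandard $d$, put $X_d=Y$. If $a*b$ is nonstandard, then so is $a$ or $b$, and $\theta$ returns $Y$. Again we have a $\theta$-hierarchy.

Finally, let $(X_d)$ be a $\theta$-hierarchy and suppose that $M\notin\cTh$. Then no $X_d$ satisfies $\sigma$, so $X_{a*b}=\Step(X_a,X_b,a*b)$ for all $a,b$. In particular, each $X_d$ consists of sentences of shape $d$. Hence $(M,\bigcup_d X_d)\models\CT^-$.

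The last assertion of the theorem follows because each $\CT^-[F]$ is a subtheory of $\CT^-$.
\end{proof}

By Lemma \ref{rs}, there is thus a fragment $F$ for which the theorems of \cite{KKL} and \cite{Lac} hold in all cardinalities: a nonstandard model expands to $\CT^-[F]$ if and only if it is recursively saturated. We shall use the theorem in the following form.

\begin{cor}\label{transfer}
From a $\Sigma^1_1$ sentence $\Theta$ of $\LPA\cup\{J,S\}$ one can compute a fragment $F(\Theta)$ such that, for every $M$:
\begin{enumerate}
\item if $M^+\models\Theta$, then $M\in\cCT[F(\Theta)]$;
\item if $M^+\not\models\Theta$ and $M\notin\cUTB$, then $M\notin\cCT[F(\Theta)]$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{universal} to the class defined by $\Theta^-$. Then use Corollary \ref{omega} and the inclusion $\cCT\subseteq\cUTB$.
\end{proof}

\section{The Main Result}\label{sectmain}

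\begin{thm}\label{main}
From a $\Pi_2$ sentence $\pi$ of set theory one can compute a fragment $F$ such that $\ZFC$ proves the equivalence of the following statements.
\begin{enumerate}
\item $\pi$.
\item Every model of $\PA$ expands to $\CT^-[F]$.
\item Every recursively saturated model of $\PA$ expands to $\CT^-[F]$.
\end{enumerate}
\end{thm}

The proof uses one more lemma. In a sufficiently saturated model, a predicate for $\omega$ makes it possible to recognise well-orderings. A well-ordering then singles out sets so small that all relations on them are traces of coded ones.

\begin{lem}\label{saturation}
From a $\Pi^1_1$ sentence $\Phi$ with no finite models one can compute a $\Sigma^1_1$ sentence $\Theta_\Phi$ of $\LPA\cup\{J\}$ with the following properties.
\begin{enumerate}
\item If $\Phi$ has no model, then $M^+\models\Theta_\Phi$ for every $M$.
\item If $\Phi$ has a model of cardinality $\kappa$, and $M$ is equal to or is an elementary end extension of a $\kappa^+$-saturated model $K$, then $M^+\not\models\Theta_\Phi$.
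\end{enumerate}
\end{lem}

\begin{proof}
Let $\Theta_\Phi$ say that there is a linear ordering $\lhd$ of the universe such that:
\begin{itemize}
\item[(i)] there is no $s$ with $(s)_{n+1}\lhd(s)_n$ for all $n\in J$;
\item[(ii)] for all $a,b,s$, if the set $D_{a,b}=\{x<a:x\lhd b\}$ is nonempty, then $\Phi$ fails in the structure on $D_{a,b}$ in which $R_i(\bar x)$ means $\langle i,\bar x\rangle\in s$.
\end{itemize}
The negation of $\Phi$ is $\Sigma^1_1$, and it stays so when relativised to a definable structure. Hence $\Theta_\Phi$ is $\Sigma^1_1$. If $\Phi$ has no model, then any well-ordering of $M$ witnesses $\Theta_\Phi$ in $M^+$.

Under the assumptions of part 2, let $\lhd$ satisfy (i) in $M^+$, and fix a nonstandard $a\in K$. By saturation, $[0,a)$ has more than $\kappa$ elements, and every $\omega$-sequence from it is coded in $K$. So $\lhd$ well-orders $[0,a)$, and there is a $b<a$ with $|D_{a,b}|=\kappa$. Place a model of $\Phi$ on $D_{a,b}$. The requirement that
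\[
\langle i,\bar x\rangle\in s\iff R_i(\bar x)\qquad\text{for all $i$ and all $\bar x$ from }D_{a,b}
\]
is a finitely satisfiable type in $s$ over $\kappa$ parameters from $K$. Any realisation of it violates (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Obtain $\Phi$ from $\pi$ by Fact \ref{levy}, and let $F=F(\Theta_\Phi)$. If $\pi$ holds, then $\Phi$ has no model. By Lemma \ref{saturation} and Corollary \ref{transfer}, every model of $\PA$ expands to $\CT^-[F]$. So 1 implies 2, and 2 trivially implies 3.

If $\pi$ fails, then $\Phi$ has a model of some infinite cardinality $\kappa$. By Fact \ref{schmerl} there is a $\kappa^+$-saturated, rather classless $M$. This model is recursively saturated and is not in $\cUTB$. Moreover, $M^+\not\models\Theta_\Phi$ by Lemma \ref{saturation}. By Corollary \ref{transfer}, it does not expand to $\CT^-[F]$. The whole argument is carried out in $\ZFC$.
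\end{proof}

The counterexample can be found in any completion of $\PA$, true arithmetic included. So the incompleteness of the base theory plays no role.

\begin{cor}\label{complexity}
Each of the following sets is many-one equivalent to the set of valid sentences of full second-order logic:
\begin{enumerate}
\item the set of fragments $F$ such that $\CT^-[F]$ is model-theoretically conservative;
\item the set of fragments $F$ such that $\cRS\subseteq\cCT[F]$;
\item the set of pairs of theories such that $\cTh_1\subseteq\cTh_2$.
\end{enumerate}
\end{cor}

\begin{proof}
By Fact \ref{cv} and Lemma \ref{rs}, each condition says that a certain second-order sentence is valid. The converse reductions come from Fact \ref{levy} and Theorem \ref{main}.
\end{proof}

We next obtain exact control over the models which a fragment excludes. For this we code an arbitrary structure in a model of $\PA$ of the same cardinality, by adapting Gaifman's construction of definable types.

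For a definable set $X$, let $X^b=\{x\in X:\ell(x)=b\}$. Call $X$ \df{large} if every $X^b$ is unbounded. Let $f_0(x,u),f_1(x,u),\dots$ be a recursive enumeration of the canonical parameter-free Skolem functions of $\PA$ in two variables.

\begin{lem}\label{thin}
There is a recursive sequence of parameter-free formulae defining sets $X_0\supseteq X_1\supseteq\cdots$ such that, for each $n$, $\PA$ proves the following. The set $X_{n+1}$ is large, it does not contain $f_n(0,0)$, and for all $b,u$ one of these alternatives holds as $x$ tends to infinity in $X_{n+1}^b$:
\begin{itemize}
\item[(a)] $f_n(x,u)$ is eventually constant;
\item[(b)] $f_n(x,u)$ tends to infinity, and eventually $f_n(x,u)\notin X_{n+1}\setminus\{x\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $X_0$ be the universe. Given $X=X_n$ and $f=f_n$, we argue in $\PA$ and thin $X$ twice.

Let $\phi(x,\langle u,y\rangle)$ be the formula $f(x,u)=y$. For each $b$, define truth values $\varepsilon_b(z)$ by recursion on $z$. Let $\varepsilon_b(z)$ be true if and only if unboundedly many $x\in X^b$ satisfy $\phi(x,z)$ and give $\phi(x,z')$ the value $\varepsilon_b(z')$ for all $z'<z$. By induction on $j$, unboundedly many $x\in X^b$ give $\phi(x,z)$ the value $\varepsilon_b(z)$ for all $z\le j$. For $b=\ell(j)$, let $x_j$ be the least such $x$ which exceeds $f(0,0)$ and all $x_i$ with $i<j$.

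The set $Y$ of all $x_j$ is large. On each $Y^b$, every condition $f(x,u)=y$ is eventually true or eventually false. So $f(x,u)$ either is eventually constant on $Y^b$ or, by collection, tends to infinity there. In the second case call $(b,u)$ \emph{divergent}.

Now let $y_j$ be the least $y\in Y^{\ell(j)}$ such that for all $i<j$:
\begin{itemize}
\item $y>y_i$, and $y>f(y_i,u)$ for all $u\le i$;
\item $f(y,u)>y_i$ for all $u\le j$ such that $(\ell(j),u)$ is divergent.
\end{itemize}
All sufficiently large elements of $Y^{\ell(j)}$ satisfy these conditions, so $y_j$ exists. Let $X_{n+1}$ be the set of all $y_j$. It is large. Suppose that $(b,u)$ is divergent, $\ell(j)=b$ and $j\ge u$. Then $f(y_j,u)$ lies above every $y_i$ with $i<j$ and below every $y_i$ with $i>j$. This gives (b). For the other pairs $(b,u)$ we have (a).
\end{proof}

Put $\Gamma(M)=\bigcap_{n\in\omega}X_n^M$, where $X_n^M$ is the interpretation of $X_n$ in $M$. Every element of a prime model is some $f_n(0,0)$, so $\Gamma$ is empty in prime models.

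\begin{lem}\label{onestep}
For every $M$ and $b\in M$ there is an elementary end extension $N$, generated over $M$ by an element $a>M$, such that $\ell(a)=b$ and $\Gamma(N)=\Gamma(M)\cup\{a\}$.
\end{lem}

\begin{proof}
Let $p(x)$ consist of the formulae with parameters in $M$ which, for some $n\in\omega$, hold for all sufficiently large $x\in X_n^b$. By largeness, $p$ is finitely satisfiable. Characteristic functions of formulae fall under alternative (a), so $p$ is complete. Let $N$ be generated over $M$ by a realisation $a$ of $p$. Then $a>M$, $\ell(a)=b$ and $a\in\Gamma(N)$.

Every element of $N$ has the form $f_n(a,u)$ with $u\in M$. In case (a) it belongs to $M$. In case (b) it lies above $M$, and it is either equal to $a$ or outside $X_{n+1}^N$.
\end{proof}

Fix a signature $R_1,\dots,R_m$. Let $\A(M)$ be the structure with universe $\Gamma(M)$ in which
\[
R_i(\bar x)\iff \ell(z)=\langle i,\bar x\rangle\text{ for some }z\in\Gamma(M).
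\]
Call $M$ a \df{coding model} if it is not recursively saturated, $\Gamma(M)$ is infinite, and every element of $M$ is definable from elements of $\Gamma(M)$. A coding model is nonstandard, so it is not in $\cUTB$. Its cardinality is that of $\A(M)$.

\begin{lem}\label{coding}
Let $K$ be a prime model and let $\A$ be an infinite structure. Then $K$ has an elementary end extension $N$ which is a coding model with $\A(N)\cong\A$.
\end{lem}

\begin{proof}
We may assume that the universe of $\A$ is a cardinal $\kappa$. There are at most $\kappa$ pairs $(i,\bar\xi)$ with $\A\models R_i(\bar\xi)$. Partitioning $\kappa$ into $\kappa$ unbounded sets, we obtain an injection $g$ from these pairs into $\kappa$ with $g(i,\bar\xi)>\max\bar\xi$.

Build a continuous chain $(M_\eta)_{\eta\le\kappa}$ with $M_0=K$. Obtain $M_{\eta+1}$ and its generator $a_\eta$ from $M_\eta$ by Lemma \ref{onestep}. Use $b=\langle i,a_{\xi_1},\dots,a_{\xi_n}\rangle$ if $\eta=g(i,\xi_1,\dots,\xi_n)$, and $b=\langle0,0\rangle$ if $\eta$ is not a value of $g$. Let $N=M_\kappa$.

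Then $\Gamma(N)=\{a_\eta:\eta<\kappa\}$, this set generates $N$, and $\eta\mapsto a_\eta$ is an isomorphism from $\A$ onto $\A(N)$. The recursive type
\[
\{a_0<x<a_1\}\cup\{x\in X_n:n\in\omega\}
\]
is finitely satisfied by elements of $M_1$, but it is omitted in $N$. So $N$ is not recursively saturated.
\end{proof}

\begin{thm}\label{spectra}
From a $\Pi^1_1$ sentence $\Phi$ one can compute a fragment $F_\Phi$ such that
\begin{equation}\label{exact}
M\notin\cCT[F_\Phi]\iff M\text{ is a coding model and }\A(M)\models\Phi.
\end{equation}
In particular:
\begin{enumerate}
\item For infinite $\kappa$, some model of $\PA$ of cardinality $\kappa$ fails to expand to $\CT^-[F_\Phi]$ if and only if $\Phi$ has a model of cardinality $\kappa$.
\item For $\Phi,\Psi$ in the same signature, $\cCT[F_\Phi]\subseteq\cCT[F_\Psi]$ if and only if every infinite model of $\Psi$ satisfies $\Phi$.
\end{enumerate}
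\end{thm}

\begin{proof}
In $M^+$ we can quantify over standard numbers, hence over standard formulae and indices of recursive types. We can also evaluate standard formulae by means of $S_M$. So $\A(M)$ is uniformly definable in $M^+$, and being a coding model is a first-order property of $M^+$. The negation of the right-hand side of \eqref{exact} is therefore expressed in $M^+$ by a $\Sigma^1_1$ sentence $\Theta$. Let $F_\Phi=F(\Theta)$. Since coding models are not in $\cUTB$, Corollary \ref{transfer} gives \eqref{exact}. Both consequences follow from Lemma \ref{coding}.
\end{proof}

Part 1 exhausts the possibilities. By Fact \ref{cv}, the models of $\PA$ which do not expand to a given theory are the reducts of the infinite models of a $\Pi^1_1$ sentence. Part 2, applied to infinitely many independent first-order sentences, embeds the free countable Boolean algebra in the ordering of fragments. So every countable partial order embeds in it.

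\begin{cor}
\begin{enumerate}
\item There is a fragment $F$ such that the least cardinality of a model of $\PA$ outside $\cCT[F]$ is $2^{\aleph_0}$.
\item There is a fragment $F$ such that the cardinalities of the models of $\PA$ outside $\cCT[F]$ are exactly the inaccessible cardinals.
\item The set of fragments $F$ such that $\cCT[F]$ contains all countable models of $\PA$ is $\Pi^1_2$-complete.
\end{enumerate}
\end{cor}

\begin{proof}
For part 1, let $\Phi$ describe the Dedekind complete dense linear orders without endpoints. For part 2, let $\Phi$ be second-order Zermelo--Fraenkel set theory. The set in part 3 is $\Pi^1_2$ by its definition. Given $\forall X\exists Y\psi(X,Y)$ with $\psi$ arithmetical, let $\Phi$ say that the structure is the standard model of arithmetic with a set $X$ such that $\forall Y\neg\psi(X,Y)$. Then $\Phi$ has no countable model if and only if the given sentence is true.
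\end{proof}

\begin{thm}\label{super}
The following are equivalent for a cardinal $\kappa$.
\begin{enumerate}
\item For every fragment $F$ and every $M\notin\cCT[F]$, there is $M'\preceq M$ with $|M'|<\kappa$ and $M'\notin\cCT[F]$.
\item There is a supercompact cardinal $\le\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\lambda\le\kappa$ be supercompact, and let $M\notin\cCT[F]$ have cardinality $\mu\ge\lambda$. Take an elementary embedding $j\colon V\to W$ with critical point $\lambda$, where $j(\lambda)>\mu$ and $W$ is transitive and closed under $\mu$-sequences. In $W$, the image $j[M]$ is an elementary submodel of $j(M)$ of cardinality less than $j(\lambda)$. It is isomorphic to $M$, so it has no expansion to $\CT^-[F]$ in $V$, and hence none in $W$. The elementarity of $j$ gives the required $M'$.

Conversely, assume 1. Then $\kappa$ is uncountable, so in order to apply Fact \ref{magidor} we need only consider an infinite $\A\models\Phi$. Add to $\A$ the complement of each of its relations, and add to $\Phi$ the statement that these are the complements. Take a coding model $N$ with $\A(N)\cong\A$. By \eqref{exact} and our assumption, there is $M\preceq N$ with $|M|<\kappa$ and $\A(M)\models\Phi$.

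We have $\Gamma(M)=\Gamma(N)\cap M$, and each relation of $\A(M)$ is contained in the corresponding relation of $\A(N)$. This applies to the complements too. So $\A(M)$ is a substructure of $\A(N)$, as required.
\end{proof}

Let us return to \eqref{chain}. The full complexity appears inside each of its strict inclusions.

\begin{cor}\label{gaps}
Let $(\mathfrak X,\mathfrak Y)$ be one of the pairs $(\cPA,\cTB)$, $(\cTB,\cRS)$, $(\cRS,\cUTB)$. From a $\Pi_2$ sentence $\pi$ one can compute a fragment $G$ such that $\mathfrak X\supseteq\cCT[G]\supseteq\mathfrak Y$, and $\cCT[G]=\mathfrak X$ if and only if $\pi$ holds.
\end{cor}

\begin{proof}
Obtain $\Phi$ from Fact \ref{levy}. Let $F=F_\Phi$ for the first pair, and $F=F(\Theta_\Phi)$ for the other two. By Theorem \ref{universal}, choose $G$ with
\[
\cCT[G]=\mathfrak Y\cup(\mathfrak X\cap\cCT[F]).
\]
If $\pi$ holds, this class is $\mathfrak X$. Otherwise $\Phi$ has a model of some cardinality $\kappa$, and we need a member of $\mathfrak X$ outside $\mathfrak Y\cup\cCT[F]$. For the first pair, apply Lemma \ref{coding} to a nonstandard prime model. For the second, take a proper conservative extension of a $\kappa^+$-saturated model. For the third, take a $\kappa^+$-saturated rather classless model. These lie in $\mathfrak X\setminus\mathfrak Y$ by Fact \ref{basic}. They lie outside $\cCT[F]$ by \eqref{exact} in the first case, and by Lemma \ref{saturation} and Corollary \ref{transfer} in the others.
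\end{proof}

It also appears past the end of \eqref{chain}, although all weak extensions of $\CT^-$ have the same countable expandable models.

\begin{stw}
From a $\Pi_2$ sentence $\pi$ one can compute two weak theories $U_0,U_1$, each extending $\CT^-$ by one sentence of its language, such that $\mathfrak U_0=\mathfrak U_1$ if and only if $\pi$ holds.
\end{stw}

\begin{proof}
Let $\mathfrak C$ be the class of models which have an unbounded piecewise coded set whose bounded initial segments all have size below some fixed element. A cofinal $\omega$-sequence shows that every countable nonstandard model is in $\mathfrak C$. No inductive set witnesses membership in $\mathfrak C$.

Obtain $\Phi$ from Fact \ref{levy}. Let $\mathfrak D$ consist of the models with an expansion $(M,T)\models\CT$ such that $\Theta_\Phi$ holds for some truth pair $(J,S)$ for $(M,T)$. Here $S$ is a set of sentences of $\LPA\cup\{T\}$, with $T$ treated as an atomic predicate. Consider the $\Sigma^1_1$ classes
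\[
\mathfrak U_0=\mathfrak{CT}\cup(\cCT\cap\mathfrak C),\qquad\mathfrak U_1=\mathfrak D\cup(\cCT\cap\mathfrak C).
\]
If $\exists P\,\sigma_i(P)$ defines $\mathfrak U_i$, let $U_i$ be $\CT^-+\sigma_i$, with $P(x)$ read as saying that the numeral $\num x$ belongs to $T$. Numerals are not sentences, so the class of $U_i$ is indeed $\mathfrak U_i$. Both classes contain all countable recursively saturated models by \cite{KKL}, so both theories are weak.

If $\pi$ holds, the truth pair with $J=\omega$ shows that $\mathfrak D=\mathfrak{CT}$. Otherwise let $\Phi$ have a model of cardinality $\kappa$. Take a $\kappa^+$-saturated model of $\CT$ in which $T$ holds only of sentences, and let $(M,T)$ be a rather classless elementary end extension of it. Then $M\in\mathfrak{CT}\setminus\mathfrak C$. We show that $M\notin\mathfrak D$.

Suppose that $(M,T')\models\CT$. Then $T'$ is definable in $(M,T)$, and by induction it agrees with $T$ on sentences. So the two expansions have the same definable sets. The proof of Proposition \ref{partial} applies unchanged to the inductive structure $(M,T')$. From a truth pair with $J\neq\omega$ it would produce an inductive set satisfying the uniform Tarski biconditionals for $(M,T')$. That set would be piecewise coded, hence definable in $(M,T')$, contradicting Tarski's theorem. Thus $J=\omega$ in every truth pair, and $\Theta_\Phi$ fails by Lemma \ref{saturation}.
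\end{proof}

We end with two remarks and a question. First, our results apply to disquotational theories as well, by an observation of McGee \cite{McG}. Let $\sigma$ be the truth axiom of $\CT^-[F]$, and choose $\lambda$ provably equivalent to $T\lambda\leftrightarrow\sigma$. Then $\sigma$ is equivalent to $T\lambda\leftrightarrow\lambda$. So a single untyped Tarski biconditional can be model-theoretically conservative over $\PA$ exactly when the Continuum Hypothesis holds.

Second, the absence of induction for $T$ is essential, by an argument in the style of \cite{Kos}. Suppose that every model of $\PA$ expands to a model of $\CT^-[F]$ with full induction. In a rather classless model the expansion is definable with parameters, and every completion of $\PA$ has such a model. Using compactness, least parameters and a definition by cases, we get one arithmetical formula which provably satisfies Tarski's clauses for $F$. Conversely, such a formula expands every model. With full induction, the first set in Corollary \ref{complexity} therefore becomes recursively enumerable.

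Finally, we have shown that the set of theories $Th$ with $\mathfrak X\subseteq\cTh$ is as hard as second-order validity when $\mathfrak X$ is $\cPA$, $\cTB$ or $\cRS$. We do not know whether the same holds for $\cUTB$ and $\cCT$. In the nonstandard members of these classes, Proposition \ref{partial} no longer identifies the standard cut.

\begin{thebibliography}{99}
\bibitem{AL} A. Abdul-Quader, M. Łełyk, Pathologies in satisfaction classes, arXiv:2303.18069.
\bibitem{Can} A. Cantini, Notes on formal theories of truth, \emph{Z. Math. Logik Grundlag. Math.} 35 (1989), 97--130.
\bibitem{Cie} C. Cieśliński, The innocence of truth, \emph{Dialectica} 69 (2015), 61--85.
\bibitem{CV} W. Craig, R. L. Vaught, Finite axiomatizability using additional predicates, \emph{J. Symbolic Logic} 23 (1958), 289--308.
\bibitem{EV} A. Enayat, A. Visser, New constructions of satisfaction classes, in \emph{Unifying the Philosophy of Truth}, Springer, 2015, 321--335.
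\bibitem{FH} M. Fischer, L. Horsten, The expressive power of truth, \emph{Rev. Symb. Log.} 8 (2015), 345--369.
\bibitem{Gai} H. Gaifman, Models and types of Peano's arithmetic, \emph{Ann. Math. Logic} 9 (1976), 223--306.
\bibitem{Hin} J. Hintikka, Reductions in the theory of types, \emph{Acta Philos. Fenn.} 8 (1955), 57--115.
\bibitem{Kau} M. Kaufmann, A rather classless model, \emph{Proc. Amer. Math. Soc.} 62 (1977), 330--333.
\bibitem{Kos} R. Kossak, Four problems concerning recursively saturated models of arithmetic, \emph{Notre Dame J. Formal Logic} 36 (1995), 519--530.
\bibitem{KS} R. Kossak, J. H. Schmerl, \emph{The Structure of Models of Peano Arithmetic}, Oxford University Press, 2006.
\bibitem{KW} R. Kossak, B. Wcisło, Disjunctions with stopping conditions, \emph{Bull. Symb. Log.} 27 (2021), 231--253.
\bibitem{KKL} H. Kotlarski, S. Krajewski, A. H. Lachlan, Construction of satisfaction classes for nonstandard models, \emph{Canad. Math. Bull.} 24 (1981), 283--293.
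\bibitem{Lac} A. H. Lachlan, Full satisfaction classes and recursive saturation, \emph{Canad. Math. Bull.} 24 (1981), 295--297.
\bibitem{LW} M. Łełyk, B. Wcisło, Models of weak theories of truth, \emph{Arch. Math. Logic} 56 (2017), 453--474; arXiv:1712.00471.
\bibitem{LWpos} M. Łełyk, B. Wcisło, Models of positive truth, \emph{Rev. Symb. Log.} 12 (2019), 144--172.
\bibitem{LWuni} M. Łełyk, B. Wcisło, Universal properties of truth, arXiv:2304.00370.
\bibitem{Mag} M. Magidor, On the role of supercompact and extendible cardinals in logic, \emph{Israel J. Math.} 10 (1971), 147--157.
\bibitem{McG} V. McGee, Maximal consistent sets of instances of Tarski's schema (T), \emph{J. Philos. Logic} 21 (1992), 235--241.
\bibitem{Sch} J. H. Schmerl, Rather classless, highly saturated models of Peano arithmetic, in \emph{Logic Colloquium '96}, Lecture Notes in Logic 12, Springer, 1998, 237--246.
\bibitem{Smi87} S. T. Smith, Nonstandard characterizations of recursive saturation and resplendency, \emph{J. Symbolic Logic} 52 (1987), 842--863.
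\bibitem{Smi89} S. T. Smith, Nonstandard definability, \emph{Ann. Pure Appl. Logic} 42 (1989), 21--43.
\bibitem{Str} A. Strollo, Deflationism and the invisible power of truth, \emph{Dialectica} 67 (2013), 521--543.
\bibitem{Vaa} J. V\"a\"an\"anen, Second-order logic and foundations of mathematics, \emph{Bull. Symb. Log.} 7 (2001), 504--520.
\end{thebibliography}

\end{document}
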